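\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Single-Criteria Approximation Schemes for Metric $r$-Dominating Set\\ via Fractional Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{vertex-weighted metric $r$-dominating set problem} we are given a graph with edge lengths and vertex weights, together with a radius $r$, and must cover the graph by radius-$r$ balls whose centers have minimum total weight. On planar graphs, Browne and Chang [SoCG 2026] gave a polynomial-time $O(1)$-approximation, and Pilipczuk, van Leeuwen, and Wiese [ESA 2018] gave a quasi-polynomial-time approximation scheme (QPTAS). On minor-free graphs, the known schemes either enlarge the radius or require uniform weights.

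We give a $(1+\e)$-approximation for every $K_h$-minor-free graph, directed or not, that keeps the radius exactly $r$. It runs in time $n^{O_h(\lambda^2\e^{-2}\log(1/\e))}$, where $\lambda\le\log(n/\e)$ is at most the number of distinct weights. This is a QPTAS for arbitrary weights, and a PTAS for any constant number of distinct weights, however far apart. For arbitrary weights we also obtain an $O(h\log h)$-approximation in polynomial time. The scheme rests on two ideas:
\begin{enumerate}
\item A fractional cover assigns to every ball a connected \emph{core}. The cores form a sparse region intersection graph, and separators of this graph split the whole covering instance.
\item The cost of a split is an affine function of the cover. The ellipsoid method can therefore turn splits that are cheap for fractional covers into a polynomial-size list, one of which is cheap for the unknown optimum.
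\end{enumerate}
\end{abstract}

\section{Introduction}

Many approximation schemes on sparse graphs cut the input into small pieces and pay a little for the cut. For covering by \emph{distance balls}, the difficulty is deciding what to cut. A single vertex may lie in almost every ball, so a small separator of the graph need not be a cheap place to split the problem.

\paragraph{Covering by balls.}
Let $G$ be a graph with nonnegative edge lengths and positive vertex weights. A set $S$ of vertices is \emph{$r$-dominating} if every vertex is at distance at most $r$ from $S$. The \emph{vertex-weighted metric $r$-dominating set problem} asks for such a set of minimum weight. With unit lengths and constant $r$, Baker's technique~\cite{Bak94} gives a PTAS on planar graphs. When $r$ belongs to the input, the Exponential-Time Hypothesis rules out an \emph{efficient} PTAS, even on planar graphs with unit weights~\cite{MP15,FKS19}.

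Two algorithms handle arbitrary weights and arbitrary $r$ on planar graphs. Browne and Chang~\cite{BC26} proved that balls in a planar graph have linear shallow cell complexity, and deduced a polynomial-time $O(1)$-approximation. Earlier, Pilipczuk, van Leeuwen, and Wiese~\cite{PLW18} obtained a $(1+\e)$-approximation in time $2^{\mathrm{poly}(1/\e,\log n)}$. Both proofs work with closed curves in a plane drawing.

\paragraph{Beyond the plane.}
On minor-free graphs, the known approximation schemes each give something up. Local search yields a PTAS if all weights are equal~\cite{FL21}. Embeddings into graphs of small treewidth handle arbitrary weights, but yield \emph{bicriteria} schemes whose output is only $(1+\e)r$-dominating~\cite{FL21,FL22}. To our knowledge, no single-criteria scheme for the weighted problem was known on minor-free graphs, even in quasi-polynomial time. Nor was a PTAS known on planar graphs with two distinct weights of unbounded ratio.

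\paragraph{Our contribution.}
The \emph{scale} of a weight $w$ is the integer $\lceil\log_2 w\rceil$. Our main result is a single-criteria scheme whose running time is governed by the number of scales that occur.

\begin{theorem}\label{thm:scheme}
Let $G$ be an $n$-vertex $K_h$-minor-free graph with edge lengths, whose vertex weights have $L$ distinct scales. Let $r\ge0$ and $0<\e\le1/2$, and put $\lambda=\min\{L,\log_2(n/\e)\}$. An $r$-dominating set of weight at most $1+\e$ times the optimum can be computed in expected time
\[
n^{O_h(\lambda^2\e^{-2}\log(1/\e))},
\]
up to a factor polynomial in the input length.
\end{theorem}

For arbitrary weights and fixed $h$ and $\e$, the running time is $n^{O(\log^2n)}$. For bounded $L$ it is polynomial, and the lower bound above shows that its exponent must depend on $\e$. Along the way we extend the theorem of Browne and Chang to all minor-free graphs, with an explicit ratio.

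\begin{theorem}\label{thm:constant}
In a $K_h$-minor-free graph with arbitrary edge lengths, vertex weights and radius $r$, an $r$-dominating set of weight $O(h\log h)$ times the optimum can be computed in expected polynomial time.
\end{theorem}

Both theorems also hold for directed graphs, for balls of different radii, and when only a given subset of the vertices must be covered. The guarantees on the weight always hold; only the running times are random.

The result one would most like is a PTAS for \emph{arbitrary} weights. We do not prove this, and as far as we know it is open even for planar graphs. Our algorithm cuts the instance once per scale, and a light ball may be paid for again in every round. This is the source of $\lambda$ in the exponent.

\subsection{Techniques}

The algorithm divides the instance into pieces so small that each needs only a few balls of the heaviest scale. It guesses those balls and recurses on the lighter scales. Finding the pieces raises two challenges.

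\paragraph{Challenge 1: Finding something sparse to separate.}
The Voronoi diagram of an optimal solution is sparse, but we do not know it. In the plane one can guess a short closed curve through the diagram~\cite{PLW18}. A minor-free graph offers no such curves.

We separate a \emph{fractional} cover $x$ instead. At each vertex, rank the balls by how much of their radius remains. The \emph{core} of a ball consists of the vertices at which the balls ranked above it have total $x$-value less than one. Cores are connected, and their touching graph is sparse when measured by $x$. The separator theorem for region intersection graphs~\cite{Lee17,KL24} therefore applies to it.

A ball can reach far beyond its core, and so it can still cover vertices on both sides of the separator. We show that any vertex it covers on the wrong side is fractionally covered by the separator itself (Lemma~\ref{lem:split}). All such vertices can be covered at once, at small cost, by LP rounding.

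\paragraph{Challenge 2: The fractional cover is not the optimum.}
A division that is cheap for an optimal LP solution may be useless for the integral optimum, which can use entirely different balls. However, our construction works for \emph{every} fractional cover, and the cost of a fixed division is affine in the cover. If a division is too expensive for the optimum, then the optimum satisfies a linear inequality that the current fractional cover violates. Feeding these inequalities to the ellipsoid method produces a good division after polynomially many attempts. This is an instance of the round-or-cut method~\cite{CFLP00}.

\section{Terminology and Divisions}

Throughout, $G=(V,E)$ is a digraph with nonnegative edge lengths and distance function $d$. Adjacency, connectivity and minors refer to its underlying undirected graph, which has no $K_h$ minor for some $h\ge3$. A \emph{ball} $D$ has a center $c_D$ and a radius $r_D\ge0$, and contains the vertices $v$ with $d(c_D,v)\le r_D$. A family of balls may contain several copies of one ball, which we treat as distinct.

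An instance of \emph{weighted ball cover} consists of a set $U\subseteq V$ and a family $\cR$ of balls with positive weights $w_D$. Let $N=|V|+|\cR|$, and let $\opt(U)$ be the least weight of a subfamily covering $U$. For $x\in[0,1]^{\cR}$, the \emph{mass} of a subfamily $\cF$ is $x(\cF)=\sum_{D\in\cF}x_D$. We call $x$ a \emph{fractional cover} of $U$ if the balls containing any given vertex of $U$ have mass at least $1$. Its weight is $w\cdot x$.

In Section~\ref{sec:rounding} we round fractional covers.

\begin{theorem}[Rounding]\label{thm:rounding}
There is a number $\gamma=O(h\log h)$ such that, given a fractional cover $x$ of $U$, one can compute a cover of $U$ of weight at most $\gamma\,(w\cdot x)$ in expected polynomial time.
\end{theorem}

\noindent\textit{Remark.}
This is optimal up to the factor $\log h$. Take $t=h-2$ centers. For each set of $\lceil t/2\rceil$ centers, add a vertex of $U$ adjacent to exactly those centers. The graph has treewidth at most $t$, so it has no $K_h$ minor. Let $\cR$ consist of the unit balls around the centers, with unit lengths and weights. There is a fractional cover of weight at most $2$, whereas every cover has more than $t/2$ balls.

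\medskip
A \emph{division} $\Delta=(\cC;U_1,\dots,U_p)$ of $U$ consists of disjoint subsets $U_1,\dots,U_p$ of $U$, called \emph{pieces}, and a family $\cC\subseteq\cR$ covering the rest of $U$. Its \emph{value} is $w(\cC)+\sum_i\opt(U_i)$, and its \emph{width} is $\max_i\opt(U_i)$. Our main structural result is proved in Section~\ref{sec:division}.

\begin{theorem}[Division]\label{thm:division}
For every rational $\delta\in(0,1]$ there is a number $\kappa=O_h(\delta^{-2})$ with the following property. Suppose that $\cR$ covers $U\neq\emptyset$ and that all weights are integers in $[1,\tau]$. Then one can compute, in expected polynomial time, a polynomial-size list of divisions of width at most $\kappa\tau$, one of which has value at most $(1+2\delta)\,\opt(U)$.
\end{theorem}

Section~\ref{sec:scales} turns Theorem~\ref{thm:division} into an approximation scheme. Appendix~\ref{app} deduces Theorems~\ref{thm:scheme} and~\ref{thm:constant}.

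\subsection{Applications}

The results also apply to \emph{hitting} a family of balls by vertices of minimum weight. Let $r_{\max}$ be the largest radius, and reverse all edges. For each ball $D$, add a new vertex, reached from $c_D$ by an edge of length $r_{\max}-r_D$. A vertex $v$ hits $D$ exactly when the radius-$r_{\max}$ ball around $v$ contains this new vertex.

As noted in~\cite{BC26}, geodesic disks in a polygonal domain can be represented as balls in a planar graph. Given that representation, we obtain a PTAS for covering points by such disks when the number of weight scales is bounded.

\subsection{Related Work on Separators and Sparse Set Systems}

Guessing a separator of an unknown solution underlies the QPTASs for independent sets of polygons~\cite{AHW19}, for weighted pseudodisk cover~\cite{MRR15}, and for balls in planar graphs~\cite{PLW18}. Applying separators recursively to get small pieces goes back to Frederickson~\cite{Fre87}. Banik, Raman, and Ray~\cite{BRR26} recently combined separators with nets for deep points, in order to analyze unweighted local search.

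The Voronoi minor of Section~\ref{sec:cores} is the support constructed by Browne and Chang~\cite{BC26}, and Lemma~\ref{lem:overtake} is theirs. Related minors bound the VC-dimension of balls~\cite{CEV07,BT15} and the unweighted integrality gap~\cite{BCE21}. Sparse supports and bounded VC-dimension are known to imply that there are few shallow cells~\cite{BPR13,AKP21}. Together with quasi-uniform sampling~\cite{Var10,CGKS12}, these tools already give Theorem~\ref{thm:rounding} with an unspecified constant. Section~\ref{sec:rounding} follows them and tracks the dependence on $h$. The main new step is Theorem~\ref{thm:division}.

\section{Sparsity of Cores}\label{sec:cores}

Fix a linear order on $\cR$. For a vertex $v\in D$, say that $D'$ \emph{beats} $D$ at $v$ if
\[
r_{D'}-d(c_{D'},v)>r_D-d(c_D,v),
\]
or if equality holds and $D'$ precedes $D$. In this case $v\in D'$. The relation ranks the balls containing $v$ from strongest to weakest. For each $v\in D$, fix a shortest path $\pi(D,v)$ from $c_D$ to $v$. It lies inside $D$.

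\begin{lemma}\label{lem:overtake}
Let $u\in D$ and $v\in\pi(D,u)$. If $D'$ beats $D$ at $v$, then $D'$ beats $D$ at $u$. In particular, $u\in D'$.
\end{lemma}
\begin{proof}
From $v$ to $u$, the distance from $c_D$ grows by exactly $d(v,u)$, and the distance from $c_{D'}$ grows by at most $d(v,u)$.
\end{proof}

Form $G^+$ from $G$ by attaching a new pendant node $p_D$ to $c_D$, for every ball $D$. Since $h\ge3$, the graph $G^+$ has no $K_h$ minor. By convention, no ball beats $D$ at $p_D$.

For $\cF\subseteq\cR$, the \emph{Voronoi cell} of $D\in\cF$ consists of $p_D$ and the vertices of $D$ at which no ball of $\cF$ beats $D$. The cells are disjoint and contain every vertex covered by $\cF$. By Lemma~\ref{lem:overtake} they are connected. Contracting the cells and deleting everything else gives a simple graph $H(\cF)$ on $\cF$ that is a minor of $G^+$. Hence $H(\cF)$ has at most $a|\cF|$ edges, for an integer $a=O(h\sqrt{\log h})$~\cite{Kos84,Tho84}.

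\begin{lemma}\label{lem:adjacent}
Let $D,D'\in\cF$ be distinct, and let $v\in D\cup\{p_D\}$ and $v'\in D'\cup\{p_{D'}\}$ be equal or adjacent. If no ball of $\cF\setminus\{D,D'\}$ beats $D$ at $v$ or beats $D'$ at $v'$, then $DD'$ is an edge of $H(\cF)$.
\end{lemma}
\begin{proof}
Walk from $p_D$ to $v$ along $\pi(D,v)$, step to $v'$, and walk backwards along $\pi(D',v')$ to $p_{D'}$. (The first part is empty if $v=p_D$, and likewise for the last part.) By Lemma~\ref{lem:overtake}, every vertex of this walk is in the cell of $D$ or the cell of $D'$. The walk starts in one cell and ends in the other.
\end{proof}

Now let $x\in[0,1]^{\cR}$. The \emph{core} of a ball $D$ is
\[
P_D=\{p_D\}\cup\{v\in D:\text{the balls that beat $D$ at $v$ have mass less than }1\}.
\]
If $v\in P_D\cap V$, then $\pi(D,v)\subseteq P_D$ by Lemma~\ref{lem:overtake}. So cores are connected. Two sets of vertices \emph{touch} if they intersect or are joined by an edge. Let $\Gamma_x$ be the graph on $\cR$ in which two balls are adjacent when their cores touch. The next lemma bounds its density by Clarkson--Shor sampling~\cite{CS89}.

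\begin{lemma}\label{lem:sparse}
For every $\cF\subseteq\cR$,
\begin{equation}\label{eq:sparse}
\sum_{DD'\in E(\Gamma_x[\cF])}x_Dx_{D'}\le8a\,x(\cF).
\end{equation}
Consequently, if all weights are at most $\tau$, then
\begin{equation}\label{eq:weighted}
\sum_{DD'\in E(\Gamma_x)}(w_Dx_D)(w_{D'}x_{D'})\le8a\tau\,(w\cdot x).
\end{equation}
\end{lemma}
\begin{proof}
Form $\cF'$ by choosing each $D\in\cF$ independently with probability $x_D/4$. Consider an edge $DD'$ of $\Gamma_x[\cF]$, witnessed by $v\in P_D$ and $v'\in P_{D'}$. The other balls that beat $D$ at $v$ or beat $D'$ at $v'$ have mass less than $2$. With probability at least $1/2$, none of them is chosen. By Lemma~\ref{lem:adjacent}, $DD'$ is therefore an edge of $H(\cF')$ with probability at least $x_Dx_{D'}/32$. The expected number of edges of $H(\cF')$ is at most $a\,x(\cF)/4$, which proves \eqref{eq:sparse}.

Apply \eqref{eq:sparse} to $\cF=\{D:w_D>t\}$ and integrate over $t\ge0$. This gives
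\[
\sum_{DD'\in E(\Gamma_x)}x_Dx_{D'}\min\{w_D,w_{D'}\}\le8a\,(w\cdot x).
\]
Since $w_Dw_{D'}\le\tau\min\{w_D,w_{D'}\}$, inequality \eqref{eq:weighted} follows.
\end{proof}

\section{Rounding Fractional Covers}\label{sec:rounding}

A \emph{$k$-prefix} of a family $\cF$ is the set of the $j$ strongest balls of $\cF$ containing some vertex, where $1\le j\le k$. Every set of balls that defines a cell of depth between $1$ and $k$ is a $k$-prefix. The next lemma thus also shows that the shallow cell complexity is $O_h(|\cF|\,k^{h-1})$.

\begin{lemma}\label{lem:prefix}
In polynomial time, one can assign each $k$-prefix of $\cF$ to one of its members, so that no ball receives more than $(17ak)^{h-1}$ distinct prefixes.
\end{lemma}
\begin{proof}
Work with the family $\cF$ and the constant vector $x=1/k$. A $k$-prefix at $v$ is a clique of $\Gamma_x$, because $v$ lies in the core of each member. By \eqref{eq:sparse}, every subfamily $\cF'$ spans at most $8ak|\cF'|$ edges of $\Gamma_x$. By repeatedly removing a ball of least degree, we can order $\cF$ so that each ball has at most $16ak$ later neighbors. Assign each prefix to its first member in this order.

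Suppose that the prefixes shatter a subfamily $\cF'$. For any two balls $D,D'\in\cF'$, some prefix, say at $v$, meets $\cF'$ in exactly $\{D,D'\}$. No other ball of $\cF'$ beats $D$ or $D'$ at $v$, so $DD'$ is an edge of $H(\cF')$ by Lemma~\ref{lem:adjacent}. Thus $H(\cF')$ is complete, and $|\cF'|\le h-1$.

A prefix assigned to $D$ is determined by its intersection with the later neighbors of $D$. By the Sauer--Shelah lemma, there are at most $(16ak+1)^{h-1}$ such intersections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Let $m=|\cR|$, and let $\cF_0$ contain $\lfloor2mx_D\rfloor$ copies of each ball $D$. Every vertex of $U$ lies in at least $m$ members of $\cF_0$, and $w(\cF_0)\le2m\,(w\cdot x)$. Define
\[
k_0=m,\qquad t_i=\sqrt{hk_i\ln(17ak_i)},\qquad k_{i+1}=\lceil k_i/2-t_i\rceil.
\]
Let $I$ be the first index with $k_I<k^*:=Ch\log h$, where $C$ is a large absolute constant. For $i<I$ we have $k_{i+1}\le k_i/2$, so
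\[
\sum_{i<I}\frac{2t_i}{k_i}=O\Bigl(\sqrt{h\ln(17ak^*)/k^*}\Bigr)\le\frac12.
\]
Since $k_{i+1}\ge(k_i/2)(1-2t_i/k_i)$, it follows that $k_i\ge m\,2^{-i-1}$ for all $i\le I$. In particular, $k_I\ge1$.

We run phases $i=0,\dots,I-1$, buying some balls as we go. The invariant is that every vertex of $U$ not covered by a bought ball lies in at least $k_i$ members of $\cF_i$. In phase $i$, assign the $k_i$-prefixes of $\cF_i$ by Lemma~\ref{lem:prefix}. Then form $\cF_{i+1}$ by keeping each member of $\cF_i$ independently with probability $1/2$. Whenever a prefix of size $k_i$ has fewer than $k_i/2-t_i$ kept members, buy the ball to which it is assigned. This preserves the invariant. After the last phase, buy all of $\cF_I$. The bought balls cover $U$.

By Hoeffding's inequality, a given prefix causes a purchase with probability at most $e^{-2t_i^2/k_i}=(17ak_i)^{-2h}$. Conditioned on $\cF_i$, each of its members is therefore bought in phase $i$ with probability at most $k_i^{-2}$. Overall, a member of $\cF_0$ is bought with probability at most
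\[
2^{-I}+\sum_{i<I}2^{-i}k_i^{-2}\le\frac2m\Bigl(k_I+\sum_{i<I}\frac1{k_i}\Bigr)\le\frac{2(k^*+1)}m.
\]
The expected weight is at most $4(k^*+1)(w\cdot x)$. Put $\gamma=8(k^*+1)$, and repeat until the weight is at most $\gamma\,(w\cdot x)$. By Markov's inequality, the expected number of trials is at most two.
\end{proof}

\section{Existence of Cheap Divisions}\label{sec:division}

For $X\subseteq V$ and $y\in[0,1]^{\cR}$, define the \emph{load} of $X$ by
\[
W_y(X)=\sum_{D:\,D\cap X\ne\emptyset}w_Dy_D.
\]
For a division $\Delta=(\cC;U_1,\dots,U_p)$, let $f_\Delta(y)=w(\cC)+\sum_iW_y(U_i)$. This is an affine function of $y$. If $y$ is the indicator vector of a cover of $U$, then $f_\Delta(y)$ is at least the value of $\Delta$, because the balls of the cover that meet $U_i$ form a cover of $U_i$.

\begin{proof}[Proof of Theorem~\ref{thm:division}]
We use Lemma~\ref{lem:fractional}, proved in Section~\ref{sec:recursive}. For any fractional cover $x$ of $U$, it computes a division $\Delta(x)$ of width at most $\kappa\tau$ with
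\[
f_{\Delta(x)}(x)\le(1+\delta)\,(w\cdot x).
\]
Let $K$ be the polytope of fractional covers of $U$. Run the ellipsoid method for deciding whether a rational polytope is empty~\cite{GLS88}, and answer each query $x$ as follows. If $x\notin K$, return a violated constraint of $K$. If $x\in K$, add $\Delta=\Delta(x)$ to the list and return the constraint
\begin{equation}\label{eq:cut}
f_\Delta(y)\ge(1+\delta)\,(w\cdot y)+\delta,
\end{equation}
which is violated by $y=x$.

All constraints of the form \eqref{eq:cut} have encoding length bounded by one polynomial in $N$, $\log\tau$ and the length of $\delta$. The method therefore stops after polynomially many queries. Let $Q$ be the set of points of $K$ that satisfy all the returned constraints. Every answer was a correct answer of a separation oracle for $Q$, and no query was accepted. Hence $Q$ is empty.

In particular, the indicator vector $y^*$ of an optimal cover violates \eqref{eq:cut} for some $\Delta$ in the list. The value of this division is at most
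\[
f_\Delta(y^*)<(1+\delta)\,\opt(U)+\delta\le(1+2\delta)\,\opt(U),
\]
where the last step uses $\opt(U)\ge1$.
\end{proof}

\subsection{One Split}

We use the following theorem of Korhonen and Lokshtanov, which extends a theorem of Lee~\cite{Lee17}; see also~\cite{DRSW26}. Recall that an \emph{induced minor} is obtained by deleting vertices and contracting edges.

\begin{theorem}[\cite{KL24}]\label{thm:KL}
For every graph $J$ there are a constant $b$ and a randomized polynomial-time algorithm with the following property. Given a graph with $\nu$ vertices and $e$ edges that does not contain $J$ as an induced minor, it finds a partition $(A_1,S,A_2)$ of the vertices such that no edge joins $A_1$ to $A_2$, $|A_1|,|A_2|\le2\nu/3$, and $|S|\le b\sqrt{e+1}$.
\end{theorem}

The output can be checked, so we may repeat the algorithm until it succeeds.

We take $J$ to be $K_h$ with every edge subdivided once. As Lee observed, the touching graph of a family of connected sets in $G^+$ has no induced minor $J$. To see this, suppose it had one, and take the union of the sets in each branch set. This gives connected sets $X_i$ and $Y_{ij}$ in $G^+$, for $1\le i<j\le h$. Each $Y_{ij}$ touches $X_i$ and $X_j$, and all other pairs of these sets are disjoint. Join $X_i$ to $X_j$ by a shortest path inside $X_i\cup Y_{ij}\cup X_j$. These paths are internally disjoint, and their interiors avoid all the sets $X_k$. They form a $K_h$ minor of $G^+$, a contradiction.

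\begin{lemma}\label{lem:split}
There is a constant $\beta\ge1$, depending only on $h$, with the following property. Let all weights be at most $\tau$, let $x\in[0,1]^{\cR}$, and let $X\subseteq V$ have load $W=W_x(X)\ge\tau$. Put $\sigma=\beta\sqrt{\tau W}$. In expected polynomial time, one can find a partition $X=X_0\cup X_1\cup X_2$ and a fractional cover of $X_0$ of weight at most $\sigma$, such that
\[
W_x(X_1)+W_x(X_2)\le W+\sigma\qquad\text{and}\qquad W_x(X_1),\,W_x(X_2)\le\tfrac23W+\sigma.
\]
\end{lemma}

\begin{proof}
Discard the balls that miss $X$, so that $w\cdot x=W$. Let $m$ be the number of remaining balls, and define the cores and $\Gamma_x$ for this family.

\emph{Separating the cores.}
Put $z_D=w_Dx_D\le\tau$ and $\eta=\tau/m$. Take $n_D=\lfloor z_D/\eta\rfloor+1\le m+1$ copies of each core $P_D$, and let $\Gamma'$ be the touching graph of all the copies. Note that $z_D\le\eta n_D\le z_D+\eta$. So the number $\nu$ of vertices of $\Gamma'$ satisfies $\eta\nu\le W+\tau$. By \eqref{eq:weighted}, its number $e$ of edges satisfies
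\begin{align*}
\eta^2e&\le\frac12\sum_D(z_D+\eta)^2+\sum_{DD'\in E(\Gamma_x)}(z_D+\eta)(z_{D'}+\eta)\\
&\le\tfrac12\tau W+8a\tau W+\eta mW+\tfrac12\eta^2m^2\;\le\;(8a+2)\,\tau W.
\end{align*}
Theorem~\ref{thm:KL} gives a partition $(A_1,S,A_2)$ of $\Gamma'$ with
\[
\eta|S|\le\sigma_0:=b\sqrt{(8a+3)\tau W}.
\]
Let $\cZ$ be the family of balls all of whose copies lie in $S$. Let $\cR_i$ be the family of balls with a copy in $A_i$. Copies of one core are adjacent, so $\cR_1$, $\cZ$ and $\cR_2$ partition the balls. No core from $\cR_1$ touches a core from $\cR_2$. Setting $\beta=b\sqrt{8a+3}+1$, we get
\begin{equation}\label{eq:sides}
\sum_{D\in\cZ}z_D\le\sigma_0\le\sigma,\qquad
\sum_{D\in\cR_i\cup\cZ}z_D\le\eta(|A_i|+|S|)\le\tfrac23(W+\tau)+\sigma_0\le\tfrac23W+\sigma.
\end{equation}

\emph{Separating the balls.}
Let $X_0$ consist of the vertices $u\in X$ for which the balls of $\cZ$ containing $u$ have mass at least $1$. The restriction of $x$ to $\cZ$ is a fractional cover of $X_0$ of weight at most $\sigma$.

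We claim that \emph{if $u\in X\setminus X_0$ lies in a ball $D\in\cR_i$, then $u$ lies in the core of some ball of $\cR_i$.} Let $v_0=p_D$, and let $v_1,\dots,v_s=u$ be the path $\pi(D,u)$. We show by induction that every $v_j$ lies in a core from $\cR_i$. This is clear when $v_j\in P_D$, which includes the case $j=0$.

Suppose that $v_j\notin P_D$. Then the balls that beat $D$ at $v_j$ have mass at least $1$. List them from strongest to weakest, and take the shortest initial segment of mass at least $1$. Every ball in this segment has $v_j$ in its core, and contains $u$ by Lemma~\ref{lem:overtake}. Since $u\notin X_0$, some ball $D'$ in the segment is not in $\cZ$. The core of $D'$ contains $v_j$, so it touches a core from $\cR_i$ containing $v_{j-1}$. Hence $D'\in\cR_i$, which proves the claim.

Cores from $\cR_1$ and $\cR_2$ are disjoint. By the claim, no vertex of $X\setminus X_0$ lies both in a ball of $\cR_1$ and in a ball of $\cR_2$. Let $X_1$ be the set of vertices of $X\setminus X_0$ that lie in a ball of $\cR_1$, and let $X_2=X\setminus(X_0\cup X_1)$. Every ball meeting $X_i$ belongs to $\cR_i\cup\cZ$. Both load bounds now follow from \eqref{eq:sides}.
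\end{proof}

\subsection{Recursive Splitting}\label{sec:recursive}

Put $M=(16(1+\gamma)\beta/\delta)^2$ and $\kappa=\gamma M$. Then $\kappa=O_h(\delta^{-2})$.

\begin{lemma}\label{lem:fractional}
Let all weights be at most $\tau$, and let $x$ be a fractional cover of $U$. In expected polynomial time, one can compute a division $\Delta$ of width at most $\kappa\tau$ with $f_\Delta(x)\le(1+\delta)(w\cdot x)$.
\end{lemma}

\begin{proof}
Start with $X=U$, and discard empty sets throughout. If $W_x(X)\le M\tau$, make $X$ a piece. Otherwise apply Lemma~\ref{lem:split}. Cover $X_0$ by Theorem~\ref{thm:rounding}, at weight at most $\gamma\sigma$, and add these balls to $\cC$. Then recurse on $X_1$ and $X_2$.

For each piece $X$, the restriction of $x$ to the balls meeting $X$ is a fractional cover of weight at most $M\tau$. By Theorem~\ref{thm:rounding}, the width is at most $\gamma M\tau=\kappa\tau$.

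Say that a set of load $W$ has \emph{level} $j\ge0$ if $(4/3)^j<W/(M\tau)\le(4/3)^{j+1}$. Pieces have level $-1$. When a set of level $j\ge0$ is split,
\[
(1+\gamma)\sigma\le\delta_jW,\qquad\text{where }\delta_j=\frac{\delta}{16}\Bigl(\frac34\Bigr)^{j/2}.
\]
In particular $\sigma\le W/12$. So both $X_1$ and $X_2$ have load at most $3W/4$, and level at most $j-1$. Since $W_x(U)\le|\cR|\tau$, the recursion has depth $O(\log|\cR|)$. The sets at each depth are disjoint, so there are polynomially many splits.

Let $\Phi(X)$ be the weight of all balls bought while processing $X$, plus the loads of all resulting pieces. Put $E_j=\prod_{i=0}^j(1+\delta_i)$, with $E_{-1}=1$. We claim that $\Phi(X)\le E_jW$ if $X$ has load $W$ and level at most $j$. This is immediate for pieces. For a set of level $j\ge0$, induction gives
\[
\Phi(X)\le\gamma\sigma+E_{j-1}(W+\sigma)\le E_{j-1}\bigl(W+(1+\gamma)\sigma\bigr)\le E_jW.
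\]
Finally, $\sum_j\delta_j<\delta/2$, so $E_j\le e^{\delta/2}\le1+\delta$ for all $j$. Hence $f_\Delta(x)\le\Phi(U)\le(1+\delta)(w\cdot x)$.
\end{proof}

\section{Peeling Off Weight Scales}\label{sec:scales}

In this section the weights are positive integers. Fix $\delta$, and let $\kappa$ be as in Theorem~\ref{thm:division}. The procedure $\textsc{Cover}(U,\cR,k)$ may guess up to $k$ balls along each branch of its recursion. It returns $\emptyset$ if $U=\emptyset$, and reports failure if $\cR$ does not cover $U$. Otherwise it proceeds as follows.

\begin{enumerate}
\item Let $\tau$ be the least power of two that is at least every weight in $\cR$. Let $\cR_{\mathrm{top}}$ be the family of balls with weight in $(\tau/2,\tau]$. Compute the list of divisions from Theorem~\ref{thm:division}.
\item For every piece $X$ of every listed division, try every $\cT\subseteq\cR_{\mathrm{top}}$ with $|\cT|\le k$. Extend $\cT$ to a cover of $X$ by covering $X'=X\setminus\bigcup\cT$ in one of two ways:
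\begin{itemize}
\item if $|\cT|<k$, call $\textsc{Cover}(X',\cR\setminus\cR_{\mathrm{top}},k-|\cT|)$, and skip $\cT$ if the call fails;
\item if $|\cT|=k$, apply Theorem~\ref{thm:rounding} to an optimal fractional cover of $X'$.
\end{itemize}
Keep the lightest cover found for $X$.
\item For each division $(\cC;U_1,\dots,U_p)$, take the union of $\cC$ and the covers kept for its pieces. Return the lightest such union.
\end{enumerate}

Each guessed ball accounts for a definite fraction of the optimum of its piece. Hence little remains to be covered when the budget runs out. The next lemma makes this precise.

\begin{lemma}\label{lem:cover}
Let $\theta=1-1/(2\kappa)$. If $\cR$ covers $U$ and its weights have $\ell$ distinct scales, then $\textsc{Cover}(U,\cR,k)$ returns a cover of weight at most $(1+2\delta)^\ell(1+\gamma\theta^k)\,\opt(U)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. The statement is trivial if $U=\emptyset$, which includes the case $\ell=0$. Otherwise, consider a listed division of value at most $(1+2\delta)\opt(U)$. It suffices to show that each of its pieces $X$ receives a cover of weight at most
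\begin{equation}\label{eq:piece}
(1+2\delta)^{\ell-1}(1+\gamma\theta^k)\,o,\qquad\text{where }o=\opt(X)\le\kappa\tau.
\end{equation}

Let $\cB$ be an optimal cover of $X$, and put $t=\min\{k,|\cB\cap\cR_{\mathrm{top}}|\}$. Consider the iteration in which $\cT$ consists of $t$ balls of $\cB\cap\cR_{\mathrm{top}}$. Each has weight more than $\tau/2\ge o/(2\kappa)$. So $\cB\setminus\cT$ is a cover of $X'$ of weight
\[
o-w(\cT)\le\Bigl(1-\frac t{2\kappa}\Bigr)o\le\theta^to.
\]
If $t=k$, the cover found for $X$ has weight at most $w(\cT)+\gamma\theta^ko$, which is within \eqref{eq:piece}. If $t<k$, then $\cB\setminus\cT$ uses no ball of $\cR_{\mathrm{top}}$. By induction, the cover found has weight at most
\[
w(\cT)+(1+2\delta)^{\ell-1}(1+\gamma\theta^{k-t})\bigl(o-w(\cT)\bigr)
\le(1+2\delta)^{\ell-1}\bigl(o+\gamma\theta^{k-t}\cdot\theta^to\bigr).
\]
This is \eqref{eq:piece}.
\end{proof}

\begin{thebibliography}{99}\small

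\bibitem{AKP21} E.~Ackerman, B.~Keszegh, and D.~P\'alv\"olgyi. On tangencies among planar curves with an application to coloring L-shapes. arXiv:2103.02960, 2021.

\bibitem{AHW19} A.~Adamaszek, S.~Har-Peled, and A.~Wiese. Approximation schemes for independent set and sparse subsets of polygons. \emph{J.~ACM} 66(4), 2019.

\bibitem{Bak94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J.~ACM} 41(1), 1994.

\bibitem{BRR26} A.~Banik, R.~Raman, and S.~Ray. Geometric optimization parameterized by piercing complexity. arXiv:2609.30829, 2026.

\bibitem{BCE21} N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet, C.~Muller, and F.~Pirot. Packing and covering balls in graphs excluding a minor. \emph{Combinatorica} 41, 2021.

\bibitem{BT15} N.~Bousquet and S.~Thomass\'e. VC-dimension and Erd\H{o}s--P\'osa property. \emph{Discrete Math.} 338(12), 2015.

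\bibitem{BC26} R.~Browne and H.-C. Chang. Single-criteria metric $r$-dominating set problem via minor-preserving support. \emph{SoCG} 2026. arXiv:2604.00219.

\bibitem{BPR13} S.~Buzaglo, R.~Pinchasi, and G.~Rote. Topological hypergraphs. In \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013.

\bibitem{CFLP00} R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA} 2000.

\bibitem{CGKS12} T.~M. Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. \emph{SODA} 2012.

\bibitem{CEV07} V.~Chepoi, B.~Estellon, and Y.~Vax\`es. Covering planar graphs with a fixed number of balls. \emph{Discrete Comput.\ Geom.} 37, 2007.

\bibitem{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput.\ Geom.} 4, 1989.

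\bibitem{DRSW26} J.~Davies, P.~Rz\k{a}\.zewski, J.~Spalding-Jamieson, and B.~Walczak. Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs. arXiv:2610.23792, 2026.

\bibitem{FL21} A.~Filtser and H.~Le. Clan embeddings into trees, and low treewidth graphs. \emph{STOC} 2021. arXiv:2101.01146.

\bibitem{FL22} A.~Filtser and H.~Le. Low treewidth embeddings of planar and minor-free metrics. \emph{FOCS} 2022. arXiv:2203.15627.

\bibitem{FKS19} E.~Fox-Epstein, P.~N. Klein, and A.~Schild. Embedding planar graphs into low-treewidth graphs with applications to efficient approximation schemes for metric problems. \emph{SODA} 2019.

\bibitem{Fre87} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J.~Comput.} 16(6), 1987.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}, Chapter~6. Springer, 1988.

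\bibitem{KL24} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. \emph{SODA} 2024.

\bibitem{Kos84} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4, 1984.

\bibitem{Lee17} J.~R. Lee. Separators in region intersection graphs. \emph{ITCS} 2017. arXiv:1608.01612.

\bibitem{MP15} D.~Marx and Mi.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. \emph{ESA} 2015.

\bibitem{MRR15} N.~H. Mustafa, R.~Raman, and S.~Ray. Quasi-polynomial time approximation scheme for weighted geometric set cover on pseudodisks and halfspaces. \emph{SIAM J.~Comput.} 44(6), 2015.

\bibitem{PLW18} Mi.~Pilipczuk, E.~J. van Leeuwen, and A.~Wiese. Quasi-polynomial time approximation schemes for packing and covering problems in planar graphs. \emph{ESA} 2018. arXiv:1807.07626.

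\bibitem{Tho84} A.~Thomason. An extremal function for contractions of graphs. \emph{Math.\ Proc.\ Cambridge Philos.\ Soc.} 95, 1984.

\bibitem{Var10} K.~Varadarajan. Weighted geometric set cover via quasi-uniform sampling. \emph{STOC} 2010.

\end{thebibliography}

\appendix
\section{Proofs of the Main Theorems}\label{app}

Weighted $r$-domination is the instance of weighted ball cover in which $U=V$ and $\cR$ has one ball of radius $r$ at each vertex, weighted by its center. We prove both theorems for general weighted ball cover, with $N$ in place of $n$.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Compute an optimal fractional cover by linear programming, and apply Theorem~\ref{thm:rounding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
We may assume that $U\neq\emptyset$ and that $1/\e$ is an integer. It suffices to achieve the ratio $1+O(\e)$.

\emph{Rounding the weights.}
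Let $m=|\cR|$. Try each weight as the largest weight $w^*$ in an optimal cover, and keep the best result. For the correct choice, $w^*\le\opt(U)$. Delete all heavier balls, and replace each remaining weight $w_D$ by the integer $\lceil mw_D/(\e w^*)\rceil\le m/\e$. After multiplying back by $\e w^*/m$, this increases the weight of any subfamily by at most $\e w^*\le\e\,\opt(U)$.

Weights of one scale are within a factor of two of each other, and they remain so after rounding. They therefore occupy at most two of the new scales. So the number of new scales is
\[
\ell\le\min\{2L,\log_2(m/\e)+2\}=O(\lambda).
\]

\emph{Approximation ratio.}
Set $\delta=\e/(2\ell)$ and $k=\lceil2\kappa\ln(\gamma/\e)\rceil$, so that $k=O_h(\lambda^2\e^{-2}\log(1/\e))$. By Lemma~\ref{lem:cover}, $\textsc{Cover}(U,\cR,k)$ has ratio at most $e^{\e}(1+\e)$ for the rounded weights. This is a ratio of $1+O(\e)$ for the original weights.

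\emph{Running time.}
The edge lengths are needed only to determine which vertices each ball contains and to rank the balls at each vertex. We do this once, in time polynomial in the input length.

The recursion has depth at most $\ell$. A call is identified by the division, the piece and the family $\cT$ chosen at each of its ancestors. There are $(N/\e)^{O(\ell)}$ choices for the divisions and pieces. The families $\cT$ come from distinct scales and have at most $k$ balls in total. They are determined by their union, for which there are at most $(m+1)^k$ choices. Apart from its recursive calls, each call takes expected time $(N/\e)^{O(1)}(m+1)^k$. The total is $(N/\e)^{O(\ell)}N^{O(k)}=N^{O(k)}$, as claimed.
\end{proof}

\end{document}
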